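# Frame operator distances: all unitarily invariant norms, both fields, and sharp distance to the minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massey, Rios and Stojanoff proved that local minimizers of $N(S-S_G)$, over complex vectors with prescribed norms, are global when $N$ is a strictly convex unitarily invariant norm. We remove strict convexity, allow real scalars and summands of any rank, and give an explicit rate of descent that holds for all norms at once. The main result is a sharp square-root bound for the distance to the minimizers, which answers the proximity problem posed in their paper. It comes from a stability theorem for Horn's problem with optimal constant. For tight targets we also prove a dimension-free comparison between real and complex frames. Together with a recent theorem of Mixon, Needham and Shonkwiler, this gives the bound $21\varepsilon d$ in the real Paulsen problem.

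## 1. Introduction

### 1.1 Setting

Let $\mathbb F\in\{\mathbb R,\mathbb C\}$. Let $\mathcal H$ be the space of self-adjoint $d\times d$ matrices over $\mathbb F$, and $\mathcal U_d$ the unitary group (the orthogonal group if $\mathbb F=\mathbb R$). We write $\lambda(X)$ for the non-increasing vector of eigenvalues and $\prec$ for majorization. The operator, trace and Frobenius norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$, and "dist" refers to $\|\cdot\|_2$.

Fix $S\in\mathcal H$. For $1\le i\le k$, fix an integer $1\le r_i\le d$ and a non-increasing vector $\alpha_i\in\mathbb R^d_{\ge0}$ with at most $r_i$ nonzero entries. Put
$$
\mathbb T=\{G=[G_1\cdots G_k]:\ G_i\in\mathbb F^{d\times r_i},\ \lambda(G_iG_i^*)=\alpha_i\},\qquad S_G=GG^*=\sum_iG_iG_i^*,
$$
$$
\Lambda(G)=\lambda(S-S_G),\qquad \mathcal P=\Lambda(\mathbb T),\qquad \Theta_N(G)=N(S-S_G),
$$
where $N$ is a unitarily invariant norm (u.i.n.). In the *rank-one case*, where all $r_i=1$, $\mathbb T$ is a product of spheres. If each $G_iG_i^*$ is a multiple of a projection, we obtain weighted fusion frames.

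### 1.2 Previously known results

**Local minimizers.** Massey, Rios and Stojanoff [1, Theorem 4.12] treat the rank-one case with $\mathbb F=\mathbb C$, $S\ge0$ and $N$ strictly convex. They show that the local minimizers of $\Theta_N$ are global and form a level set of $\Lambda$ that is independent of $N$.

For higher ranks, Massey, Ruiz and Stojanoff [2, Conjecture 4.3.3] conjectured that local minimizers of the fusion frame potential $\operatorname{tr}S_G^2$ are global. Needham and Shonkwiler [3] proved this for unit weights when a tight fusion frame exists.

Over $\mathbb C$, qualitative statements of this kind can also be derived from the openness of the invariant moment map (Knop [4], building on Sjamaar). See [5] for real analogues of the underlying convexity theory. Those results give no rates.

**Distance to the minimizers.** The introduction of [1] asks for a sharp upper bound on the distance from $G$ to the set of minimizers. I know of no explicit bound for general $S$. Chen and Li [6] proved a related $O(\varepsilon^{1/2})$ perturbation theorem for the Schur–Horn problem, with unspecified constants that depend on the matrix.

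The case of $S=I$ and equal norms is the Paulsen problem. The known bounds on the squared distance are:

- $O(\varepsilon d^{13/2})$ in [7] and $20\varepsilon d^2$ in [8], over $\mathbb R$. There is an extension to matrix frames in [9].
- $3\varepsilon d$ over $\mathbb C$, by Mixon, Needham and Shonkwiler [10]. They point out that their argument does not apply over $\mathbb R$.
- $O(\varepsilon d)$ over $\mathbb R$ under restrictions on the parameters [11]. Ramachandran and Lau [12] have announced the unrestricted bound, with the proof to appear.

### 1.3 Results

We start from a fact that follows by classical methods. A proof is included.

**Proposition 1.** *$\mathcal P$ is a convex polytope. It depends only on $\lambda(S)$ and the $\alpha_i$, and not on $\mathbb F$. It contains a vector $\delta$ with $\delta\prec\nu$ for all $\nu\in\mathcal P$.*

Put $\mathcal B=\Lambda^{-1}(\delta)$. Let $\gamma$ be the smallest gap between *distinct* eigenvalues of $S$, with $\gamma=\infty$ if $S$ is scalar. Define
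$$
C(G)=1+\frac{2\|S_G\|}{\gamma},\qquad \Gamma(x)=\sum_{p<q}|x_p-x_q|\le(d-1)\|x\|_1\quad(x\in\mathbb R^d).
$$
Let $K$ be the compact group of tuples $(U,V_1,\dots,V_k)\in\mathcal U_d\times\prod_i\mathcal U_{r_i}$ with $US=SU$. It acts isometrically on $\mathbb T$ by $G_i\mapsto UG_iV_i^*$ and preserves $\Lambda$.

**Theorem 2 (main theorem).** *Let $G\in\mathbb T$.*

**(a)** *For every $\nu\in\mathcal P$,*
$$
\operatorname{dist}\big(G,\Lambda^{-1}(\nu)\big)^2\le C(G)\,\Gamma(\Lambda(G)-\nu)\le (d-1)\,C(G)\,\|\Lambda(G)-\nu\|_1 .
$$

**(b)** *The map $\mathbb T/K\to\mathcal P$ has a global $\frac12$-Hölder section through $G$. That is, there are $G^\nu\in\Lambda^{-1}(\nu)$ with $G^{\Lambda(G)}=G$ and*
$$
\operatorname{dist}(G^\nu,K\cdot G^{\nu'})^2\le C(G^\nu)\,\Gamma(\nu-\nu')\qquad(\nu,\nu'\in\mathcal P).
$$

**(c)** *Every continuous path in $\mathcal P$ starting at $\Lambda(G)$ lifts to a continuous path in $\mathbb T$ starting at $G$.*

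*The bounds in (a) are sharp already in the rank-one case with $S>0$ and $\nu=\delta$. For $d=2$, neither can be multiplied by a constant less than $1$. For each $d\ge2$, neither can be multiplied by a constant less than $1/2$.*

Taking $\nu=\delta$ in (a) answers the proximity problem of [1]. The next corollary contains the main theorem of [1], whose optimal spectrum is therefore our $\delta$.

**Corollary 3.** *Over both fields and for all ranks, the following hold.*

1. *For every u.i.n. $N$, every local minimizer of $\Theta_N$ is global. The same holds for $\Phi\circ\Lambda$ with any convex $\Phi:\mathcal P\to\mathbb R$.*
2. *Every point of $\mathcal B$ minimizes every $\Theta_N$. Every $G$ is joined to $\mathcal B$ by a path along which all the $\Theta_N$ are non-increasing.*
3. *For $G\in\mathbb T$ and $0\le t\le1$ there is $G_t\in\mathbb T$ such that, for all $N$ simultaneously,*
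$$
\|G_t-G\|_2^2\le t\,C(G)\,\Gamma(\Lambda(G)-\delta),\qquad \Theta_N(G_t)-\min\Theta_N\le(1-t)\big(\Theta_N(G)-\min\Theta_N\big).
$$
4. *If $\Phi$ is strictly Schur-convex, the set of local minimizers of $\Phi\circ\Lambda$ is exactly $\mathcal B$. This covers $\Theta_N$ for strictly convex $N$, and $\operatorname{tr}f(S-S_G)$ for strictly convex $f$.*

Item 1 includes the operator, trace and Ky Fan norms. With $S=0$ and $f(x)=x^2$, item 4 proves the fixed-weight conjecture of [2] for all weights and dimensions.

The mechanism behind Theorem 2 is a stability theorem for Horn's problem. Call a tuple of spectra *feasible* if some complex Hermitian matrices with these spectra have sum zero. For $E,X,Y\in\mathcal H$ put $\Gamma(E)=\Gamma(\lambda(E))$ and
$$
\rho(X,Y)^2=\int_{\mathbb R}\big\|1_{(t,\infty)}(X)-1_{(t,\infty)}(Y)\big\|_2^2\,dt .
$$
For isospectral $X,Y$, formula (6) below gives $\|X-Y\|_2^2\le(\lambda_1(X)-\lambda_d(X))\,\rho(X,Y)^2$.

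**Theorem 4.** *Let $X_1,\dots,X_m\in\mathcal H$ have feasible spectra, and let $E=\sum_iX_i$. Then there are $Y_i\in\mathcal H$ with $\lambda(Y_i)=\lambda(X_i)$, $\sum_iY_i=0$ and*
$$
\sum_i\rho(X_i,Y_i)^2\le\Gamma(E)\le(d-1)\|E\|_1 .
$$
*For every $d\ge2$, the constant $d-1$ is the best one that is valid for all $m$.*

In the Paulsen case, Theorem 2 gives $\varepsilon d^2/2$ when $\|S_G-I\|\le\varepsilon$. In that special case a factor $d$ can be saved. For $a\in\mathbb R_{>0}^k$, let $\mathcal E_{\mathbb F}(a)$ be the set of $Z\in\mathbb F^{d\times k}$ with $ZZ^*=I$ and squared column norms $a_1,\dots,a_k$. When this set is nonempty, it is $\mathcal B$ for $S=I$.

**Theorem 5.** *If $\mathcal E_{\mathbb C}(a)\neq\emptyset$, then every real $d\times k$ matrix $X$ satisfies*
$$
\operatorname{dist}(X,\mathcal E_{\mathbb R}(a))^2\le7\,\operatorname{dist}(X,\mathcal E_{\mathbb C}(a))^2 .
$$
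*In particular, let $k>d$ and $0\le\varepsilon<1$, and suppose that the real matrix $X=[x_1\cdots x_k]$ satisfies*
$$
\|XX^*-I\|\le\varepsilon,\qquad \big|\,\|x_j\|^2-d/k\,\big|\le\varepsilon d/k\quad(1\le j\le k).\tag{1}
$$
*Then $X$ is within squared distance $21\varepsilon d$ of a real equal-norm Parseval frame.*

The last assertion uses the complex bound of [10], and nothing else in this paper does. The order $\varepsilon d$ is known to be optimal (see [8, 10]).

## 2. Flags and scaling

This section is a self-contained form of the Kempf–Ness approach to Horn's problem, due to Klyachko and others [13, 14]. We need it for real weights and over both fields.

Let $\mathcal F$ be the compact space of $m$-tuples $F$ of complete flags $0=F_{i0}\subset\dots\subset F_{id}=\mathbb F^d$. The group $GL_d(\mathbb F)$ acts on all $m$ flags simultaneously.

A *weight* $\beta$ is an $m$-tuple of non-increasing vectors $\beta_i\in\mathbb R^d$. Put $w_{ij}=\beta_{ij}-\beta_{i,j+1}$, with $\beta_{i,d+1}=0$. Thus $w_{ij}\ge0$ for $j<d$. Let $P_L$ denote the orthogonal projection onto $L$, and define
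$$
X_i(\beta,F)=\sum_{j=1}^dw_{ij}P_{F_{ij}},\qquad \mu(\beta,F)=\sum_iX_i(\beta,F).
$$
As $F$ varies, $(X_i(\beta,F))_i$ runs through all tuples in $\mathcal H$ with spectra $\beta$. For a subspace $L$, put
$$
\deg_FL=\sum_{i,j}w_{ij}\dim(L\cap F_{ij})=\sum_{i,j}\beta_{ij}\big(\dim (L\cap F_{ij})-\dim (L\cap F_{i,j-1})\big).
$$
We have $\dim(L\cap F_{ij})\le\operatorname{tr}(P_LP_{F_{ij}})$, with equality for $j=d$. Hence
$$
\deg_FL\le\operatorname{tr}\big(P_L\,\mu(\beta,F)\big).\tag{2}
$$

Call $F$ *$\beta$-semistable* if $\deg_F\mathbb F^d=0$ and $\deg_FL\le0$ for all subspaces $L\subset\mathbb F^d$.

Call $F$ *generic* if, for every $L\subset\mathbb F^d$ and every tuple $F'$ of flags in $\mathbb C^d$, there is $L'\subset\mathbb C^d$ with $\dim L'=\dim L$ and $\dim(L'\cap F'_{ij})\ge\dim(L\cap F_{ij})$ for all $i,j$. In that case $\deg_FL\le\deg_{F'}L'$ for every weight.

**Lemma 6.** *Generic tuples are dense in $\mathcal F$.*

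*Proof.* Parametrize complex tuples by $GL_d(\mathbb C)^m$, with $F_{ij}$ spanned by the first $j$ columns of the $i$th matrix. Let $\tau=(n,(n_{ij}))$ be an array with entries in $\{0,\dots,d\}$. Let $Z_\tau$ be the set of tuples for which some $n$-dimensional $L\subset\mathbb C^d$ satisfies $\dim(L\cap F_{ij})\ge n_{ij}$ for all $i,j$.

The set $Z_\tau$ is Zariski closed, because it is the projection of a Zariski closed set along a Grassmannian. The finitely many *proper* sets $Z_\tau$ therefore lie in the zero set of one nonzero polynomial. The complement of that zero set is dense in $GL_d(\mathbb F)^m$ for both fields. If a tuple in the complement belongs to some $Z_\tau$, then that $Z_\tau$ is the whole space. Such a tuple is generic (complexify $L$ if $\mathbb F=\mathbb R$). ∎

**Lemma 7.** *If $F$ is $\beta$-semistable, then $\inf_{g\in GL_d(\mathbb F)}\|\mu(\beta,gF)\|_2=0$.*

*Proof.* Let $V_{ij}$ be a $d\times j$ isometry with range $F_{ij}$, and put
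$$
f(g)=\sum_{i,j}w_{ij}\log\det(V_{ij}^*g^*gV_{ij}).
$$
We first show that $f$ is bounded below. By the singular value decomposition, it suffices to consider $g=\operatorname{diag}(e^{h_1},\dots,e^{h_d})U$ with $h_1\le\dots\le h_d$ and $U\in\mathcal U_d$.

Fix $U_0\in\mathcal U_d$. Put $L_p=U_0^*\operatorname{span}(e_1,\dots,e_p)$ and $I_{ij}=\{p:L_p\cap F_{ij}\ne L_{p-1}\cap F_{ij}\}$. The space $U_0F_{ij}$ has a basis whose last nonzero coordinates occupy the positions in $I_{ij}$. So the minor of $U_0V_{ij}$ on the rows $I_{ij}$ is nonzero.

For $U$ near $U_0$, the Cauchy–Binet formula now gives
$$
\log\det(V_{ij}^*g^*gV_{ij})\ge2\sum_{p\in I_{ij}}h_p-c,
$$
with $c$ independent of $h$ and $U$. For $j=d$ the left side equals $2\sum_ph_p$. Therefore
$$
f(g)+c'\ge2\sum_ph_p(\deg_FL_p-\deg_FL_{p-1})=2\sum_{p<d}(h_p-h_{p+1})\deg_FL_p\ge0 .
$$
Since $\mathcal U_d$ is compact, $f$ is bounded below.

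The equation $\dot g=-\mu(\beta,gF)\,g$, $g(0)=I$, has a solution in $GL_d(\mathbb F)$ for all times, because $\mu$ is bounded. Along this solution, $\frac d{dt}f(g)=-2\|\mu(\beta,gF)\|_2^2$. So $\|\mu(\beta,gF)\|_2$ cannot stay bounded away from zero. ∎

**Lemma 8.** *Let $F$ be generic. The following are equivalent:*

1. *$\beta$ is feasible;*
2. *$F$ is $\beta$-semistable;*
3. *$\inf_g\|\mu(\beta,gF)\|_2=0$;*
4. *some matrices in $\mathcal H$ with spectra $\beta$ have sum zero.*

*In particular, the feasible weights form a polyhedral cone.*

*Proof.* For 1⇒2, choose complex flags $F'$ with $\mu(\beta,F')=0$. Genericity and (2) give $\deg_FL\le\deg_{F'}L'\le0$. Also $\deg_F\mathbb F^d=\sum_{i,j}\beta_{ij}=0$. Lemma 7 gives 2⇒3, compactness of $\mathcal F$ gives 3⇒4, and 4⇒1 is trivial. For fixed $F$, condition 2 is a finite list of linear conditions on $\beta$. ∎

## 3. A sharp comparison inequality

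Let $R=\operatorname{diag}(d+1-2p)_{p=1}^d$. For $E\in\mathcal H$,
$$
\Gamma(E)=\sum_p(d+1-2p)\lambda_p(E)=\max_{U\in\mathcal U_d}\operatorname{tr}(URU^*E).\tag{3}
$$
So $\Gamma$ is a seminorm on $\mathcal H$, and it is invariant under unitary conjugation.

The idea of controlling the displacement under a scaling by a linear functional is due to Hamilton and Moitra [8], who used it for vectors. We need it for subspaces, with the best constant.

**Lemma 9.** *Let $h=\operatorname{diag}(h_1\ge\dots\ge h_d>0)$. Every subspace $L$ satisfies*
$$
\|P_{hL}-P_L\|_2^2\le\operatorname{tr}R(P_{hL}-P_L).
$$

*Proof.* Let $u$ be a unit vector and $v=hu/\|hu\|$. Put $x_p=|u_p|$ and $y_p=|v_p|$. Then $\langle u,v\rangle=\sum_px_py_p$, and $y_px_q\ge x_py_q\ge0$ for $p<q$. Use Lagrange's identity and the inequality $(s-t)^2\le s^2-t^2$ for $s\ge t\ge0$:
$$
\begin{aligned}
1-\langle u,v\rangle^2&=\sum_{p<q}(y_px_q-x_py_q)^2\le\sum_{p<q}(q-p)(y_p^2x_q^2-x_p^2y_q^2)\\
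&=\sum_{p,q}(q-p)\,y_p^2x_q^2=\sum_pp\,(x_p^2-y_p^2)=\tfrac12\operatorname{tr}R(vv^*-uu^*).
\end{aligned}
$$
Choose an orthonormal basis $u_1,\dots,u_n$ of $L$ that diagonalizes the compression of $h^2$ to $L$. The vectors $v_l=hu_l/\|hu_l\|$ then form an orthonormal basis of $hL$. Hence
$$
\|P_{hL}-P_L\|_2^2=2n-2\sum_{l,l'}|\langle u_l,v_{l'}\rangle|^2\le2\sum_l\big(1-\langle u_l,v_l\rangle^2\big)\le\operatorname{tr}R(P_{hL}-P_L).\qquad∎
$$

For $F,F'\in\mathcal F$ put
$$
\rho_\beta(F,F')^2=\sum_i\rho\big(X_i(\beta,F),X_i(\beta,F')\big)^2=\sum_i\sum_{j<d}w_{ij}\|P_{F_{ij}}-P_{F'_{ij}}\|_2^2 .
$$
Let $h$ be positive definite. Apply Lemma 9 in an eigenbasis of $h$ to each $F_{ij}$, and sum with the coefficients $w_{ij}$. The terms with $j=d$ vanish, and (3) gives
$$
\rho_\beta(F,hF)^2\le\Gamma\big(\mu(\beta,hF)-\mu(\beta,F)\big).
$$
By polar decomposition, it follows that
$$
\min_{W\in\mathcal U_d}\rho_\beta(F,WF')^2\le\Gamma(\mu(\beta,F))+\Gamma(\mu(\beta,F'))\qquad\text{whenever }F'\in GL_d(\mathbb F)\cdot F.\tag{4}
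$$

**Proof of the bound in Theorem 4.** Write $X_i=X_i(\beta,F)$ and choose generic $F^n\to F$. By Lemma 8 there are $\tilde F^n\in GL_d(\mathbb F)\cdot F^n$ with $\mu(\beta,\tilde F^n)\to0$. By (4), after rotating $\tilde F^n$ we have $\rho_\beta(F^n,\tilde F^n)^2\le\Gamma(E)+o(1)$. Take a subsequential limit $\tilde F$ of $\tilde F^n$ and put $Y_i=X_i(\beta,\tilde F)$. ∎

## 4. Frame operator distances

### 4.1 Proof of Proposition 1

For non-increasing $\nu\in\mathbb R^d$, let
$$
\beta(\nu)=(\alpha_1,\dots,\alpha_k,\lambda(-S),\nu).
$$
For $G\in\mathbb T$, the matrices
$$
G_1G_1^*,\ \dots,\ G_kG_k^*,\ -S,\ S-S_G\tag{5}
$$
have sum zero and spectra $\beta(\Lambda(G))$. Conversely, any tuple in $\mathcal H$ with sum zero and spectra $\beta(\nu)$ takes the form (5) after a simultaneous unitary conjugation. By Lemma 8, $\mathcal P=\{\nu:\beta(\nu)\text{ is feasible}\}$. This is a bounded affine slice of a polyhedral cone, and it does not depend on $\mathbb F$.

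To construct $\delta$ we use a Harder–Narasimhan filtration. Take $\mathbb F=\mathbb C$ and $m=k+1$, and let $\beta$ consist of the spectra of $S,-G_1G_1^*,\dots,-G_kG_k^*$. Then $\mathcal P=\{\lambda(\mu(\beta,F')):F'\in\mathcal F\}$.

Fix a generic $F$. Starting from $L_0=0$, choose $L_b\supsetneq L_{b-1}$ to maximize
$$
c_b=\frac{\deg_FL_b-\deg_FL_{b-1}}{\dim L_b-\dim L_{b-1}},
$$
and stop on reaching $\mathbb C^d$. The maximum exists because the quotient takes finitely many values. We have $c_{b+1}\le c_b$, since otherwise $L_{b+1}$ would have been a better choice than $L_b$. Let $\delta$ list each $c_b$ with multiplicity $\dim(L_b/L_{b-1})$.

*The vector $\delta$ lies in $\mathcal P$.* Let $F^b_{ij}$ be the image of $F_{ij}\cap L_b$ in $L_b/L_{b-1}$. For $L_{b-1}\subset L\subset L_b$,
$$
\dim\big((L/L_{b-1})\cap F^b_{ij}\big)=\dim(L\cap F_{ij})-\dim(L_{b-1}\cap F_{ij}).
$$
Let $J_{ib}=\{j:F^b_{ij}\neq F^b_{i,j-1}\}$. Since $\sum_b\dim F^b_{ij}=j$, for each $i$ the sets $J_{ib}$ partition $\{1,\dots,d\}$.

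After deleting repetitions, the $F^b_{ij}$ form complete flags in $L_b/L_{b-1}$. Give them the weights $(\beta_{ij})_{j\in J_{ib}}$. The degree of $L/L_{b-1}$ is then
$$
\deg_FL-\deg_FL_{b-1}\le c_b\dim(L/L_{b-1}),
$$
with equality for $L=L_b$. So these flags become semistable when $c_b$ is subtracted from every entry of the first weight vector. By Lemma 7 and compactness, there are Hermitian matrices with spectra $(\beta_{ij})_{j\in J_{ib}}$ and sum $c_bI$. Taking the direct sum over $b$ shows that $\delta\in\mathcal P$.

*The vector $\delta$ is least.* Let $\nu=\lambda(\mu(\beta,F'))$ and $n=\dim L_b$. Genericity gives an $n$-dimensional $L'$ with $\deg_{F'}L'\ge\deg_FL_b$. By Ky Fan's principle and (2),
$$
\nu_1+\dots+\nu_n\ge\deg_{F'}L'\ge\deg_FL_b=\delta_1+\dots+\delta_n .
$$
The partial sums of $\nu$ are concave in $n$. Those of $\delta$ are affine between consecutive values of $\dim L_b$. So the inequality holds for all $n$. The total sums agree, and hence $\delta\prec\nu$. ∎

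### 4.2 From $\rho$ to the distance on $\mathbb T$

**Lemma 10.** *For $G,G'\in\mathbb T$ and $W\in\mathcal U_d$,*
$$
\operatorname{dist}(G,K\cdot G')^2\le C(G)\Big(\sum_i\rho(G_iG_i^*,WG_i'G_i'^*W^*)^2+\rho(-S,-WSW^*)^2\Big).
$$

*Proof.* Let $X,Y\in\mathcal H$ have orthonormal eigenbases $(x_p)$ and $(y_q)$. For every real function $\phi$,
$$
\|\phi(X)-\phi(Y)\|_2^2=\sum_{p,q}|\phi(\lambda_p(X))-\phi(\lambda_q(Y))|^2\,|\langle x_p,y_q\rangle|^2 .
$$
Taking $\phi=1_{(t,\infty)}$ and integrating in $t$ gives
$$
\rho(X,Y)^2=\sum_{p,q}|\lambda_p(X)-\lambda_q(Y)|\,|\langle x_p,y_q\rangle|^2.\tag{6}
$$
In particular, $\rho(-X,-Y)=\rho(X,Y)$. Also $\|X^{1/2}-Y^{1/2}\|_2\le\rho(X,Y)$ for $X,Y\ge0$, because $(\sqrt s-\sqrt t)^2\le|s-t|$.

Write the bracket in the statement as $\xi^2+\eta^2$, where $\xi^2$ is the sum over $i$ and $\eta=\rho(S,WSW^*)$.

*The factors.* Put $H_i=WG_i'$, $X=G_iG_i^*$ and $Y=H_iH_i^*$. Then $\|G_i^*H_i\|_1=\|X^{1/2}Y^{1/2}\|_1\ge\operatorname{tr}X^{1/2}Y^{1/2}$. Therefore
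$$
\min_{V\in\mathcal U_{r_i}}\|G_i-H_iV\|_2^2=\operatorname{tr}X+\operatorname{tr}Y-2\|G_i^*H_i\|_1\le\|X^{1/2}-Y^{1/2}\|_2^2\le\rho(X,Y)^2 .
$$
So there are unitaries $V_i$ with $\sum_i\|G_i-WG_i'V_i\|_2^2\le\xi^2$.

*The target.* For each distinct eigenvalue of $S$, choose principal vectors for the corresponding eigenspaces of $S$ and $WSW^*$. This gives orthonormal eigenbases $(x_p)$ and $(y_p)$ with $c_p=\langle x_p,y_p\rangle\in[0,1]$, and with $\langle x_p,y_q\rangle=0$ whenever $p\ne q$ and $\lambda_p(S)=\lambda_q(S)$. Define $U$ by $Ux_p=y_p$. Then $USU^*=WSW^*$, and by (6),
$$
\|U-I\|_2^2=2\sum_p(1-c_p)\le2\sum_p(1-c_p^2)=2\!\!\sum_{\lambda_p(S)\ne\lambda_q(S)}\!\!|\langle x_p,y_q\rangle|^2\le\frac{2\eta^2}{\gamma}.
$$

Since $U^*W$ commutes with $S$, the tuple $G''=(U^*WG_i'V_i)_i$ lies in $K\cdot G'$. Finally,
$$
\|G-G''\|_2=\|UG-UG''\|_2\le\|(U-I)G\|_2+\xi\le\eta\sqrt{2\|S_G\|/\gamma}+\xi .
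$$
The Cauchy–Schwarz inequality finishes the proof. ∎

### 4.3 Proof of Theorem 2(a)–(c)

We prove (b), which implies (a). Let $\nu_0=\Lambda(G)$. Choose $F^0$ so that the matrices $X_i(\beta(\nu_0),F^0)$ are those in (5), and choose generic $F^n\to F^0$.

Put $F^n(\nu_0)=F^n$. For every other $\nu\in\mathcal P$, use Lemma 8 to choose $F^n(\nu)\in GL_d(\mathbb F)\cdot F^n$ with $\|\mu(\beta(\nu),F^n(\nu))\|_2\le1/n$. Then $\mu(\beta(\nu),F^n(\nu))\to0$ for every $\nu\in\mathcal P$, including $\nu_0$.

For any $F$, the eigenvalues of $\mu(\beta(\nu'),F)-\mu(\beta(\nu),F)$ are the entries of $\nu'-\nu$. Also, $F^n(\nu)$ and $F^n(\nu')$ lie in one $GL_d(\mathbb F)$-orbit. So (4), with the weight $\beta(\nu')$, gives
$$
\min_W\rho_{\beta(\nu')}\big(F^n(\nu),WF^n(\nu')\big)^2\le\Gamma(\nu-\nu')+o(1).
$$
Fix a free ultrafilter on $\mathbb N$, and let $F(\nu)$ be the limit of $F^n(\nu)$ along it in the compact space $\mathcal F$. By continuity, $F(\nu_0)=F^0$, $\mu(\beta(\nu),F(\nu))=0$, and
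$$
\min_W\rho_{\beta(\nu')}\big(F(\nu),WF(\nu')\big)^2\le\Gamma(\nu-\nu')\qquad(\nu,\nu'\in\mathcal P).\tag{7}
$$
Rotating each $F(\nu)$ separately does not affect (7). So we may assume that the matrices $X_i(\beta(\nu),F(\nu))$ have the form (5) for some $G^\nu\in\Lambda^{-1}(\nu)$, with $G^{\nu_0}=G$.

The first $k+1$ components of $\beta(\nu)$ do not depend on $\nu$. Hence the first $k+1$ terms on the left of (7) form exactly the bracket in Lemma 10 for $G^\nu$ and $G^{\nu'}$. This proves (b).

For (c), note that $C$ is bounded on $\mathbb T$. So $\nu\mapsto K\cdot G^\nu$ is continuous, and it lifts paths from $\mathcal P$ to $\mathbb T/K$. When a compact Lie group acts on a Hausdorff space, every path in the orbit space lifts to the space itself [15, Chapter II, Theorem 6.2]. Translate such a lift by an element of $K$ so that it starts at $G$. ∎

### 4.4 Proof of Corollary 3

For $\nu\in\mathcal P$ and $0\le t\le1$, put $\nu_t=(1-t)\Lambda(G)+t\nu\in\mathcal P$. Theorem 2(a) gives $G_t$ with
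$$
\Lambda(G_t)=\nu_t,\qquad\|G_t-G\|_2^2\le t\,C(G)\,\Gamma(\Lambda(G)-\nu).
$$
If $\Phi$ is convex, then $\Phi(\nu_t)\le(1-t)\Phi(\Lambda(G))+t\Phi(\nu)$. So $G$ is not a local minimizer if $\Phi(\nu)<\Phi(\Lambda(G))$. The function $\Phi(x)=N(\operatorname{diag}x)$ is convex, and item 1 follows.

This $\Phi$ is also permutation invariant, hence Schur-convex, so $\delta$ minimizes it on $\mathcal P$. Taking $\nu=\delta$ gives item 3.

For $\nu=\delta$, the vectors $\nu_t$ are ordered and their partial sums are non-increasing in $t$. Thus $\nu_t\prec\nu_s$ for $s\le t$. Lifting this segment by Theorem 2(c) gives item 2.

If $G\notin\mathcal B$, then also $\nu_t\ne\Lambda(G)$ for $t>0$. A strictly Schur-convex function is then strictly smaller at $\nu_t$ than at $\Lambda(G)$. This gives item 4. ∎

## 5. Sharpness

The examples below are real, and the lower bounds hold over both fields.

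**Theorem 4.** Let $Q_j$ be the projection onto $\operatorname{span}(e_1,\dots,e_j)$. For $1\le j<d$, let $P_j^\pm$ be the projection onto
$$
\operatorname{span}(e_1,\dots,e_{j-1},\ \cos\theta\,e_j\pm\sin\theta\,e_{j+1}).
$$
Take the matrices $P_j^\pm$ together with $-2\sum_{j<d}Q_j$. Their spectra are feasible, as the case $\theta=0$ shows. Their sum telescopes to $E=2\sin^2\theta\,(e_de_d^*-e_1e_1^*)$, so
$$
\Gamma(E)=(d-1)\|E\|_1=4(d-1)\sin^2\theta .
$$
Any isospectral tuple with sum zero contains rank-$j$ projections $Y_j^\pm$ with $\|\sum_j(Y_j^++Y_j^-)\|_2=\|2\sum_jQ_j\|_2$. Expand both squares, and use $\operatorname{tr}YY'\le\min(\operatorname{rk}Y,\operatorname{rk}Y')$ for projections. Equality must hold for each pair, so $Y_j^+=Y_j^-$. The sum of squared $\rho$-distances is therefore at least
$$
\tfrac12\sum_{j<d}\|P_j^+-P_j^-\|_2^2=(d-1)\sin^22\theta=\cos^2\theta\;\Gamma(E).
$$
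Now let $\theta\to0$. ∎

**Theorem 2.** Take the rank-one case with $k=d$. Let $S=\operatorname{diag}(s_j)$, where $s_j=\ell+d-j$ and $\ell>0$, and prescribe the squared column norms $s_j$. Then $\gamma=1$ and $\delta=0$.

If $G\in\mathcal B$, then $GG^*=S$. The matrix $G^*G$ has the same diagonal and the same Frobenius norm as $S$, so $G^*G=S$. Hence $G$ commutes with $S$ and is diagonal.

Let $J=\sum_{j<d}(e_{j+1}e_j^*-e_je_{j+1}^*)$ and $H=S^{1/2}e^{\theta J}$, so that $HH^*=S$. Up to $O(\theta^3)$, the squared column norms of $H$ are
$$
s_1-\theta^2,\ s_2,\ \dots,\ s_{d-1},\ s_d+\theta^2 .
$$
Rescale the columns to obtain $G\in\mathbb T$. Then $G=H+O(\theta^2)$ and $S-S_G=\theta^2(e_de_d^*-e_1e_1^*)+O(\theta^3)$. Both bounds in (a) equal
$$
2(d-1)(2\ell+2d-1)\theta^2+O(\theta^3).
$$
On the other hand, the off-diagonal entries of $G$ give
$$
\operatorname{dist}(G,\mathcal B)^2\ge2(d-1)\ell\,\theta^2+O(\theta^3).
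$$
The ratio of these two expressions tends to $1/2$ as $\theta\to0$ and then $\ell\to\infty$. So the exponent, the factor $d-1$ and the factor $\|S_G\|/\gamma$ are all necessary.

For $d=2$, take instead $G=[\sqrt{s_1}\,e_2,\ \sqrt{s_2}\,e_1]$. Then $\Lambda(G)=(1,-1)$ and $\operatorname{dist}(G,\mathcal B)^2=4\ell+2$. Both bounds equal $4\ell+6$, so the ratio tends to $1$. ∎

## 6. From complex to real tight frames: proof of Theorem 5

We use the capacity of a frame, as in Barthe's theorem and operator scaling (see [7, 8]). The new step is to bound its logarithm below by a subharmonic function on a complex line, and then apply the maximum principle.

Let $Z=A+\mathrm iB\in\mathcal E_{\mathbb C}(a)$, with $A,B$ real. Put $b=\|B\|_2$ and $\mathcal E=\mathcal E_{\mathbb R}(a)$. We will show that
$$
D:=\operatorname{dist}(A,\mathcal E)\le\sqrt6\,b.\tag{8}
$$

**Step 1: a subharmonic function.** For $s\in\mathbb C$ let $Z_s=A+sB$. For each $d$-subset $J$ of the columns, let $p_J(s)$ be the corresponding minor of $Z_s$, and put $q_J=|p_J(\mathrm i)|^2$. Let $z_j$ be the $j$th column of $Z$. The Cauchy–Binet formula gives
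$$
\sum_Jq_J=1,\qquad\sum_{J\ni j}q_J=1-\det(I-z_jz_j^*)=a_j .
$$
The $p_J$ are polynomials, so
$$
u(s)=\sum_{q_J>0}q_J\log\frac{|p_J(s)|^2}{q_J}
$$
is subharmonic. It is finite outside a finite set, and $u(\mathrm i)=0$.

For $t\in\mathbb R^k$ let $T=\operatorname{diag}(e^{t_j})$. Cauchy–Binet and the concavity of the logarithm give
$$
\psi_s(t):=\log\det(Z_sT^2Z_s^*)-2\sum_ja_jt_j\ \ge\ u(s).\tag{9}
$$
Take $t=0$ and use $\log\det M\le\operatorname{tr}M-d$ for $M\ge0$. This gives
$$
u(s)\le\|Z_s\|_2^2-d\qquad(s\in\mathbb C).\tag{10}
$$

**Step 2: an improvement on the real axis.** We claim that $\mathcal E\ne\emptyset$ and
$$
u(s)\le\|Z_s\|_2^2-d-\operatorname{dist}(Z_s,\mathcal E)^2\qquad(s\in\mathbb R).\tag{11}
$$
Fix a real $s$ with $u(s)>-\infty$. By (9), $\psi_s$ is smooth and bounded below. For $\eta>0$, let $t$ minimize $\psi_s(t)+\eta|t|^2$. Put
$$
H=(Z_sT^2Z_s^*)^{1/2},\qquad W=H^{-1}Z_sT=[w_1\cdots w_k].
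$$
Then $W$ is real and $WW^*=I$. Since $\partial_j\psi_s=2(\|w_j\|^2-a_j)$, minimality gives $\|w_j\|^2-a_j=-\eta t_j$. It also gives $\eta|t|^2\le\psi_s(0)-u(s)$, so $\eta t\to0$ as $\eta\to0$. Thus a subsequence of these matrices $W$ converges to a point of $\mathcal E$.

The $j$th column of $Z_s$ is $e^{-t_j}Hw_j$. The inequality $e^x\ge1+x$ gives $e^{-t_j}H\ge(1-t_j)I+\log H$. Using $\sum_jw_jw_j^*=I$, we obtain
$$
\begin{aligned}
\langle Z_s,W\rangle&=\sum_je^{-t_j}\langle Hw_j,w_j\rangle\ge d+\log\det H-\sum_jt_j\|w_j\|^2\\
&=d+\tfrac12\psi_s(t)+\eta|t|^2\ \ge\ d+\tfrac12u(s).
\end{aligned}
$$
Hence $\|Z_s-W\|_2^2\le\|Z_s\|_2^2-d-u(s)$. Passing to the limit proves (11).

**Step 3: the maximum principle.** Write $s=x+\mathrm iy$. Since $\|A\|_2^2+b^2=d$,
$$
\|Z_s\|_2^2-d=2x\langle A,B\rangle+b^2(x^2+y^2-1).
$$
The function
$$
v(s)=u(s)-2x\langle A,B\rangle-b^2(2x^2-2y^2-1)
$$
is subharmonic, because it differs from $u$ by a harmonic function. It has three properties.

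- $v(\mathrm i)=3b^2$.
- $v(s)\le b^2(3y^2-x^2)\le3b^2y^2$ everywhere, by (10).
- $v(x)\le-b^2x^2-\operatorname{dist}(Z_x,\mathcal E)^2\le-D^2/2$ for real $x$. This follows from (11) and $D\le|x|b+\operatorname{dist}(Z_x,\mathcal E)$.

Let $\tau>1$. The function $v$ is bounded above on the strip $0\le y\le\tau$. The three-lines theorem for subharmonic functions gives
$$
3b^2=v(\mathrm i)\le-\Big(1-\frac1\tau\Big)\frac{D^2}2+\frac1\tau\cdot3b^2\tau^2 .
$$
This rearranges to $D^2\le6\tau b^2$. Letting $\tau\downarrow1$ proves (8).

**Step 4: conclusion.** For real $X$, inequality (8) and Cauchy–Schwarz give
$$
\operatorname{dist}(X,\mathcal E)\le\|X-A\|_2+\sqrt6\,b\le\sqrt7\,\big(\|X-A\|_2^2+b^2\big)^{1/2}=\sqrt7\,\|X-Z\|_2 .
$$
Minimizing over $Z$ proves the first assertion.

By [10, Theorem 2], if $k>d$ and $0\le\varepsilon<1$, every complex matrix satisfying (1) is within squared distance $3\varepsilon d$ of $\mathcal E_{\mathbb C}(d/k,\dots,d/k)$. The bound $21\varepsilon d$ follows. ∎
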